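# Exact Conditions for Checking Temporal Properties within Fairness on Behavior Abstractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ultes-Nitsche and Wolper proved that linear temporal logic formulas can be checked within fairness on an abstraction of a finite-state system, provided the abstraction homomorphism is weakly continuation-closed. We replace this hypothesis by a strictly weaker one that is necessary and sufficient. We also find the exact condition under which fair correctness, that is, truth with probability one, is preserved. Deciding either condition is EXPSPACE-complete, whereas deciding weak continuation-closure is PSPACE-complete. Finally, we characterize preservation within fairness for arbitrary, possibly infinite-state, systems whose abstract behavior is ω-regular.

## 1. Introduction

A liveness property of a concurrent system usually fails on some computations that no sensible scheduler would produce. One way to disregard them is to ask only that each finite computation have some infinite extension with the property. This is relative liveness [Henzinger 1992], which Ultes-Nitsche and Wolper [2001] use as a satisfaction relation under the name *satisfaction within fairness*. Their main result (Theorem 8.3, extended to terminating systems in Theorem 9.5) concerns abstractions that hide and rename actions. It says that formulas of propositional linear temporal logic (PLTL) may be checked within fairness on the abstraction, if the homomorphism is *weakly continuation-closed*.

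This hypothesis is due to Ochsenschläger [1992]. It is known to be necessary when all ω-languages are admitted as properties [Nitsche and Ochsenschläger 1996; Nitsche 1998]. That does not settle whether it is needed for temporal formulas, which are the subject of the theorem. Testing the hypothesis efficiently was left for further study, and Nicola and Ultes-Nitsche [2008] later reduced the test to the bottom components of the system.

We show that weak continuation-closure is not necessary for PLTL, and we determine what is. Weak continuation-closure compares the abstract and the concrete continuations after one and the same word. The exact condition compares them after two words that a given aperiodic congruence does not distinguish, and asks only for an inclusion. Asking for equality in the bottom components gives the exact condition for the *fair correctness* of Varacca and Völzer [2006]. The proofs apply to a range of logics from PLTL up to the ω-regular properties, where both conditions collapse to the old one.

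We then prove that the two conditions for PLTL are EXPSPACE-complete, while weak continuation-closure is PSPACE-complete. Recognizing the abstractions that are safe for temporal formulas is thus strictly harder than recognizing those that are safe for all ω-regular properties. These proofs use Henckell's [1988] theorem on aperiodic pointlike sets and a bound of Jecker [2021]. Last, we remove the assumption that the concrete system is finite-state.

## 2. Introductory Examples

Consider a sender that emits batches of items $a$, each batch being closed by $b$. Items normally come in pairs, so the normal behavior is $G=(aa+b)^*$. The sender may produce one odd batch. It may also give up this possibility by an internal action $\tau$. Its finite computations are the prefixes of the words in
$$G\,(\tau+ab)\,G.$$
Call this system $L_1$, and hide $\tau$. The abstraction consists of the prefixes of $G\,ab\,G$. It satisfies "some batch is odd" within fairness. The sender does not, since after $\tau$ no odd batch can occur. Accordingly, the abstraction is not weakly continuation-closed.

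A PLTL formula, however, cannot tell a long odd batch from a long even one. Whatever the abstraction can achieve after a long odd batch, the sender can achieve after a long even batch. We shall see that the two satisfy exactly the same PLTL formulas within fairness.

Now suppose that an odd batch disables the sender, so that only empty batches follow. The system $L_2$ consists of the prefixes of
$$G\,\tau\,G\ \cup\ G\,a\,b^+ .$$
Hiding $\tau$ is still harmless for PLTL within fairness, because the sender can choose to emit empty batches forever. But a random computation of the abstraction satisfies $\Diamond\Box b$ with probability one, and a random computation of $L_2$ does not. So the two notions of truth under fairness need different conditions.

## 3. Preliminaries

Alphabets are finite. For a set $K$ of finite or of infinite words, $cont(u,K)=\{x\mid ux\in K\}$, and $pre(K)$ is the set of finite prefixes of its words. For a language $K$, the set $\lim K$ consists of the ω-words with infinitely many prefixes in $K$. Sets of ω-words carry the Cantor topology.

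**Definition 3.1.** An ω-language $Y$ *satisfies $P$ within fairness*, written $Y\models_{RL}P$, if $pre(Y)=pre(Y\cap P)$. It is *fairly correct* for $P$ if $Y\cap P$ is comeagre in $Y$.

For finite-state systems and ω-regular properties, fair correctness means truth with probability one under any assignment of positive probabilities to the transitions [Varacca and Völzer 2006].

We describe a logic by what it can observe about finite words.

**Definition 3.2.** A *base* over $\Gamma$ is a class $\mathcal V$ of regular subsets of $\Gamma^*$ that contains the finite languages and is closed under Boolean operations, concatenation, and left and right quotients by words. A *$\mathcal V$-congruence* is a congruence $\sim$ of finite index on $\Gamma^*$ whose classes $[u]$ belong to $\mathcal V$.

The syntactic congruence of a member of $\mathcal V$ is a $\mathcal V$-congruence. The largest base is the class REG of regular languages, and the smallest is the class SF of star-free languages. By Schützenberger's theorem, the SF-congruences are the *aperiodic* ones: they have finite index, and $z^k\sim z^{k+1}$ for all $z$ and all sufficiently large $k$.

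**Definition 3.3.** A *logic based on $\mathcal V$* is a Boolean algebra $\mathcal P$ of ω-regular subsets of $\Gamma^\omega$ such that:

- (L1) For each $P\in\mathcal P$ there is a $\mathcal V$-congruence for which $u\sim v$ implies $cont(u,P)=cont(v,P)$.
- (L2) $\mathcal P$ contains the PLTL properties, and contains $KP$ and $\lim K$ whenever $K\in\mathcal V$ and $P\in\mathcal P$.

The ω-regular properties form a logic based on REG. PLTL, with the letters as atomic propositions, is a logic based on SF. Indeed, PLTL and SF both coincide with first-order definability (see Diekert and Gastin [2008]). Equivalence up to a fixed quantifier rank then gives (L1), and relativizing quantifiers gives (L2).

Every base has a logic. Take the ω-regular $P$ such that $\{u\mid ux\in P\}\in\mathcal V$ for all $x\in\Gamma^\omega$. For $KP$, the corresponding set is the union of $K\{u\mid ux\in P\}$ and some right quotients of $K$. For $\lim K$, it is a union of syntactic classes of $K$.

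For $t\in\Gamma^*$ we put
$$t\triangleright P=(\Gamma^{|t|}\setminus\{t\})\,\Gamma^\omega\ \cup\ tP .$$
Logics are closed under this operation. If $cont(t,Y)\models_{RL}P$, then $Y\models_{RL}t\triangleright P$, and the same holds for fair correctness.

## 4. Conditions on Behavior Abstractions

An *abstraction homomorphism* is generated by a map $h:\Sigma\to\Gamma\cup\{\varepsilon\}$. Until Section 8, a system is a nonempty prefix-closed regular language $L\subseteq\Sigma^*$. The concrete and the abstract continuations of $w\in L$ are
$$C_w=h(cont(w,L)),\qquad D_w=cont(h(w),h(L)).$$
They are regular and prefix-closed, and $C_w\subseteq D_w$. The homomorphism is *weakly continuation-closed* if for every $w\in L$ some $u\in D_w$ satisfies $cont(u,D_w)=cont(u,C_w)$.

Until Section 8 we also assume that $L$ is *nonblocking*, meaning that no $C_w$ equals $\{\varepsilon\}$. Then no $C_w$ or $D_w$ has a maximal word. The hypotheses of Theorem 8.3 of Ultes-Nitsche and Wolper imply this assumption: under weak continuation-closure, $C_w=\{\varepsilon\}$ would make $h(w)$ maximal in $h(L)$, which they exclude.

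The concrete and the abstract behavior are
$$X=\{x\in\lim L\mid h(x)\text{ is infinite}\},\qquad Y=\lim h(L).$$
We have $pre(X)=L$ and $pre(Y)=h(L)$. Limits commute with $h$ on prefix-closed regular languages [Ultes-Nitsche and Wolper 2001, Lemma 8.1], so
$$h(cont(w,X))=\lim C_w. \tag{1}$$

**Definition 4.1.** The homomorphism $h$ *preserves $\mathcal P$ within fairness* if, for all $P\in\mathcal P$,
$$Y\models_{RL}P\iff X\models_{RL}h^{-1}(P).$$
Preservation of fair correctness is defined in the same way.

**Remark 4.2.** Ultes-Nitsche and Wolper express the concrete property by a rewritten formula $R(\eta)$. On $X$, it holds of $x$ exactly when $h(x)\models\eta$ (their Lemma 7.5). Unlike them, we do not admit computations that are eventually hidden as witnesses. This only strengthens the passage from the abstraction to the system, and the opposite passage requires it. For $L=\{b,\tau\}^*$ with $\tau$ hidden, every word $w\tau^\omega$ satisfies $R(\Diamond\Box a)$, although $Y=\{b^\omega\}$.

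Call $w\in L$ *recurrent* if it leads to a bottom strongly connected component of the minimal automaton of $L$. Here and below, minimal automata have no sink state. Every word of $L$ has a recurrent extension.

**Definition 4.3.** The homomorphism $h$ is *$\mathcal V$-continuation-closed* if, for every $w\in L$ and every $\mathcal V$-congruence $\sim$, there are $u\in D_w$ and $v\sim u$ with
$$cont(u,D_w)\subseteq cont(v,C_w). \tag{2}$$
It is *tightly $\mathcal V$-continuation-closed* if, for every recurrent $w$ and every $\mathcal V$-congruence, there are such $u$ and $v$ with equality in (2).

**Lemma 4.4.** *Weak continuation-closure implies tight $\mathcal V$-continuation-closure, which implies $\mathcal V$-continuation-closure. If $h(L)\in\mathcal V$, in particular if $\mathcal V=\mathrm{REG}$, the three conditions are equivalent.*

*Proof.* For the first implication take $v=u$. For the second, extend $w$ to a recurrent word $wr$. We have $D_{wr}=cont(h(r),D_w)$ and $C_{wr}\subseteq cont(h(r),C_w)$. So if $u,v$ satisfy (2) at $wr$, then $h(r)u,\ h(r)v$ satisfy it at $w$.

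If $h(L)\in\mathcal V$, apply (2) to the syntactic congruence of $h(L)$. This gives
$$\emptyset\ne cont(v,D_w)=cont(u,D_w)\subseteq cont(v,C_w)\subseteq cont(v,D_w),$$
so $v$ witnesses weak continuation-closure at $w$. ∎

We return to the systems of Section 2. In both, a recurrent word $w$ contains either $\tau$ or a completed odd batch. In the latter case $C_w=D_w$. In the former, choose $r\in\{\varepsilon,a\}$ with $h(w)r\in G$, and put
$$u=ra^{2k+1}b,\qquad v=ra^{2k}b .$$
Any given aperiodic congruence identifies $u$ and $v$ for large $k$. We have $cont(v,C_w)=pre(G)$, while $cont(u,D_w)$ is $pre(G)$ for $L_1$ and $b^*$ for $L_2$. So hiding $\tau$ is tightly SF-continuation-closed on $L_1$ and SF-continuation-closed on $L_2$. Together with the theorems below, the properties exhibited in Section 2 show that both implications of Lemma 4.4 are strict for SF.

## 5. Preservation within Fairness

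**Theorem 5.1.** *Let $\mathcal P$ be a logic based on $\mathcal V$. The following are equivalent.*

1. *$h$ is $\mathcal V$-continuation-closed.*
2. *$h$ preserves $\mathcal P$ within fairness.*
3. *For all $K\in\mathcal V$, if $Y\models_{RL}K\Gamma^\omega$ then $X\models_{RL}h^{-1}(K\Gamma^\omega)$.*

*In particular, $h$ preserves PLTL within fairness if and only if it is SF-continuation-closed.*

Statement 2 implies statement 3 by (L2). The other two implications are Lemmas 5.2 and 5.4.

**Lemma 5.2.** *If $h$ is $\mathcal V$-continuation-closed, it preserves $\mathcal P$ within fairness.*

*Proof.* Let $Y\models_{RL}P$, let $w\in L$, and put $t=h(w)$. Take the congruence that (L1) provides for $P$, and take $u\sim v$ as in (2). Since $tu\in pre(Y)$, there is $y\in\lim cont(u,D_w)$ with $tuy\in P$. Then $tvy\in P$, because $tu\sim tv$. Moreover $vy\in\lim C_w$ by (2). By (1), $vy=h(x)$ for some $x\in cont(w,X)$, and so $h(wx)\in P$.

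Conversely, let $X\models_{RL}h^{-1}(P)$. Each $t\in pre(Y)$ is $h(w)$ for some $w\in L$. Extend $w$ to $wx\in X$ with $h(wx)\in P$. Then $t$ is a prefix of $h(wx)\in Y\cap P$. ∎

For necessity, we first show that several words $v$ together can do no more than one.

**Lemma 5.3.** *Fix $w\in L$ and a congruence $\sim$. There are $u\in D_w$ and $v\sim u$ satisfying (2) if and only if some $u\in D_w$ satisfies*
$$cont(u,D_w)\subseteq\bigcup_{v\sim u}cont(v,C_w). \tag{3}$$

*Proof.* Clearly (2) implies (3). Assume (3). The union has finitely many distinct members, and each is prefix-closed. Choose $z\in cont(u,D_w)$ lying in as few members as possible, and let $cont(v,C_w)$ be one that contains it. An extension of $z$ in $cont(u,D_w)$ can lie only in members that contain $z$. By minimality it lies in all of them. Hence $cont(uz,D_w)\subseteq cont(vz,C_w)$, where $uz\in D_w$ and $uz\sim vz$. ∎

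**Lemma 5.4.** *If $h$ is not $\mathcal V$-continuation-closed, statement 3 of Theorem 5.1 fails.*

*Proof.* Let the condition fail for $w$ and $\sim$. By Lemma 5.3, each $u\in D_w$ has a continuation $z_u\in cont(u,D_w)$ with $[u]z_u\cap C_w=\emptyset$. We may let $z_u$ depend only on $[u]$ and $cont(u,D_w)$. Then
$$W=\bigcup_{u\in D_w}[u]z_u$$
is a finite union, so it belongs to $\mathcal V$.

Every $u\in D_w$ extends to $uz_u\in D_w\cap W$. Hence $\lim D_w\models_{RL}W\Gamma^\omega$. On the other hand, $W\Gamma^\omega$ is disjoint from $\lim C_w$. Thus $Y$ satisfies $h(w)\triangleright W\Gamma^\omega$ within fairness, but no extension of $w$ in $X$ has its image in this property. The property has the form $K\Gamma^\omega$ with $K\in\mathcal V$. ∎

## 6. Preservation of Fair Correctness

**Theorem 6.1.** *Let $\mathcal P$ be a logic based on $\mathcal V$. Then $h$ preserves fair correctness for $\mathcal P$ if and only if it is tightly $\mathcal V$-continuation-closed.*

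The two directions are Lemmas 6.3 and 6.4. The set $X$ is a dense $G_\delta$ in $\lim L$, so the Baire category theorem applies to it. Also, ω-regular sets are Borel, and a Borel set that is not comeagre is meagre in some nonempty cylinder.

For $w\in L$, let $h_w:cont(w,X)\to\lim C_w$ be the restriction of $h$. It is continuous, and it is onto by (1). The next lemma is a topological form of Ochsenschläger's observation that homomorphisms are weakly continuation-closed on strongly connected systems.

**Lemma 6.2.** *If $w$ is recurrent, inverse images of meagre sets under $h_w$ are meagre.*

*Proof.* It suffices to show that the image of every nonempty cylinder has nonempty interior. Inverse images of closed nowhere dense sets are then closed and nowhere dense.

Consider the cylinder of $r\in cont(w,L)$. Since $w$ is recurrent, we may extend $r$ so that $cont(wr,L)=cont(w,L)$. Put $s=h(r)$ and $C=C_w$. The image of the cylinder is then $s\lim C$.

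From $sC\subseteq C$ we get an increasing chain $C\subseteq cont(s,C)\subseteq cont(s^2,C)\subseteq\cdots$. By regularity, $cont(s^i,C)=cont(s^{i+1},C)$ for some $i$. The nonempty open set $s^{i+1}\Gamma^\omega\cap\lim C$ therefore equals $s\,s^i\lim cont(s^i,C)$, which is contained in $s\lim C$. ∎

**Lemma 6.3.** *If $h$ is tightly $\mathcal V$-continuation-closed, it preserves fair correctness for $\mathcal P$.*

*Proof.* Let $P\in\mathcal P$ be comeagre in $Y$, and suppose that $h^{-1}(P)$ is not comeagre in $X$. Then it is meagre in the cylinder of some $w\in L$, which we may take to be recurrent. Put $P'=cont(h(w),P)$, so that $h_w^{-1}(P')$ is meagre.

For the congruence that (L1) provides for $P$, take $u\sim v$ with $cont(u,D_w)=cont(v,C_w)\neq\emptyset$. The set $cont(v,P')=cont(u,P')$ is comeagre in the limit of this language. So $U=v\Gamma^\omega\cap\lim C_w$ is a nonempty open subset of $\lim C_w$ in which $P'$ is comeagre. By Lemma 6.2, the nonempty open set $h_w^{-1}(U)$ is covered by the two meagre sets $h_w^{-1}(P')$ and $h_w^{-1}(U\setminus P')$. This is impossible.

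Conversely, if $P$ is not comeagre in $Y$, then $P\cap t\Gamma^\omega$ is meagre in $Y$ for some $t\in h(L)$. Apply the first part to the complement of this property. It shows that $h^{-1}(P)$ is meagre in the nonempty open set $X\cap h^{-1}(t\Gamma^\omega)$. ∎

**Lemma 6.4.** *If $h$ is not tightly $\mathcal V$-continuation-closed, it does not preserve fair correctness for $\mathcal P$.*

*Proof.* Let the condition fail for the recurrent word $w$ and the congruence $\sim$. We construct $P'\in\mathcal P$ that is comeagre in $\lim D_w$ and meagre in $\lim C_w$. Then $Y$ is fairly correct for $h(w)\triangleright P'$, while by Lemma 6.2 the inverse image of this property is meagre in the cylinder of $w$.

Identify the states of the minimal automata of $D_w$ and $C_w$ with the nonempty quotients of these languages. Let $\beta$ range over the bottom components of the first automaton and $\gamma$ over those of the second. Let $Y_\beta$ consist of the words of $\lim D_w$ whose run enters $\beta$ and follows each finite path of $\beta$ infinitely often. Define $Z_\gamma\subseteq\lim C_w$ likewise. The unions of the $Y_\beta$ and of the $Z_\gamma$ are countable intersections of dense open subsets of their respective spaces. It is therefore enough to find $P_{\beta\gamma}\in\mathcal P$ that contains $Y_\beta$ and is disjoint from $Z_\gamma$, and to put
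$$P'=\bigcup_\beta\bigcap_\gamma P_{\beta\gamma}.$$

Let $F_\beta$ and $F_\gamma$ be the sets of labels of finite paths in the two components. They are exactly the factors that occur infinitely often in each word of $Y_\beta$ and of $Z_\gamma$, respectively. If some word $f$ belongs to only one of them, then $\lim(\Gamma^*f)$ or its complement serves as $P_{\beta\gamma}$.

Suppose that $F_\beta=F_\gamma$. We use the standard construction of a synchronizing word [Lind and Marcus 1995, Section 3.3]. Choose $m\in F_\beta$ minimizing the number of distinct nonempty languages $cont(m,T)$ with $T\in\beta\cup\gamma$. This number is one. Otherwise, appending to $m$ a word that lies in one of these languages but not in another would lower it.

Let $K\in\mathcal V$ be the union of the classes $[u]$ with $cont(u,D_w)\in\beta$ and $um\in D_w$. Put $P_{\beta\gamma}=\lim(Km)$. This set contains $Y_\beta$. If it contained a word of $Z_\gamma$, that word would have a prefix $vm$ with $v\in K$ and $cont(v,C_w)\in\gamma$. Take $u\sim v$ as in the definition of $K$. Then $um\sim vm$, and the choice of $m$ gives $cont(um,D_w)=cont(vm,C_w)\ne\emptyset$. This contradicts the choice of $w$ and $\sim$. ∎

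## 7. Deciding Preservation

**Theorem 7.1.** *Let the input consist of $h$ and a deterministic automaton for $L$.*

1. *Deciding whether $h$ preserves PLTL within fairness is EXPSPACE-complete. The same holds for fair correctness.*
2. *Deciding whether $h$ is weakly continuation-closed is PSPACE-complete.*
3. *If a deterministic automaton for $h(L)$ is also given, deciding whether $h$ preserves PLTL within fairness is PSPACE-complete.*

The proof uses three lemmas and two published results. Write $x^{!}$ for the idempotent power of an element $x$ of a finite monoid. The first result is due to Henckell [1988]; see also Place and Zeitoun [2016] and van Gool and Steinberg [2019].

**Theorem 7.2 (Henckell).** *Let $\varphi:A^*\to M$ be a morphism into a finite monoid. Let $\mathcal H$ be the least family of subsets of $M$ that contains $\{1\}$ and all $\{\varphi(a)\}$ for $a\in A$, and is closed under products and under*
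$$U\mapsto U^\sharp=\bigcup_{i\ge0}U^{!}U^i .$$

- *(a) For each $U\in\mathcal H$, every aperiodic congruence has a class $K$ with $U\subseteq\varphi(K)$.*
- *(b) For some aperiodic congruence, the image of every class is contained in a member of $\mathcal H$.*

The usual statement also closes $\mathcal H$ under subsets. This makes no difference, since both operations are monotone.

The second result concerns the monoid $\mathbb B_n$ of Boolean $n\times n$ matrices. Write $R\le_J S$ if $R\in\mathbb B_nS\,\mathbb B_n$. Jecker [2021] proved that a strict $\le_J$-chain of idempotents in $\mathbb B_n$ has at most $(n^2+n+2)/2$ elements.

We combine the two by bounding the nesting of $\sharp$ along such a chain, a device used by Kirsten [2005] for distance automata. For a morphism $\mu:\Gamma^*\to\mathbb B_n$, let $\mu[K]$ be the entrywise disjunction of the matrices $\mu(u)$ with $u\in K$. Let $\mathcal R$ be the least submonoid of $\mathbb B_n$ that contains $\mu(\Gamma)$ and is closed under $R\mapsto R^\sharp=\bigvee_{i\ge0}R^{!}R^i$.

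**Lemma 7.3.** *Let $\Phi\subseteq\mathbb B_n$ be upward closed in the entrywise order. Every aperiodic congruence has a class $K$ with $\mu[K]\in\Phi$ if and only if $\mathcal R\cap\Phi\neq\emptyset$. Membership in $\mathcal R$ is decidable in polynomial space.*

*Proof.* Entrywise disjunction commutes with products and with $\sharp$, so it maps the family $\mathcal H$ of $\mu$ onto $\mathcal R$. The first claim now follows from Theorem 7.2.

Let $\delta(R)$ be the largest size of a strict chain of idempotents that are all $\ge_J R$. For any $S$, the matrix $S^\sharp$ is idempotent, and $S^\sharp=S^{!}S^\sharp=S^\sharp S^{!}$. In a finite monoid, two idempotents related in this way are equal if they are $J$-equivalent. Hence $S^\sharp\ne S^{!}$ implies $S^\sharp<_J S$, and so $\delta(S)<\delta(S^\sharp)$.

Each $R\in\mathcal R$ is a product of matrices $\mu(a)$ and matrices $S^\sharp$ with $S\in\mathcal R$ and $S^\sharp\neq S^{!}$, because the set of such products is closed under both operations. For each factor of the second kind, $\delta(S)<\delta(S^\sharp)\le\delta(R)$. Put $\mathcal R_0=\emptyset$, and let $\mathcal R_{i+1}$ be the monoid generated by $\mu(\Gamma)$ and the $S^\sharp$ with $S\in\mathcal R_i$. Induction on $\delta(R)$ gives $R\in\mathcal R_{\delta(R)}$. By Jecker's bound, $\mathcal R=\mathcal R_{(n^2+n+2)/2}$.

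Membership in $\mathcal R_{i+1}$ is reachability from the identity in a graph on $\mathbb B_n$. An edge is tested by enumerating the matrices $S$, making one recursive call at a time, and computing $S^\sharp$ from the successive powers of $S$. Savitch's algorithm uses polynomial space at each of the $O(n^2)$ levels. ∎

For the lower bound, we first express a separation question as a preservation question.

**Lemma 7.4.** *Let $\Gamma=\Delta\cup\{d\}$ with $d\notin\Delta$. Let $\emptyset\ne O\subseteq E\subsetneq\Delta^*$, where $O$ is given by a deterministic and $E$ by a nondeterministic automaton. In polynomial time one can construct $L$ and $h$ with the following property, for every base $\mathcal V$. If no $K\in\mathcal V$ satisfies $O\subseteq K\subseteq E$, then $h$ is tightly $\mathcal V$-continuation-closed. Otherwise $h$ is not $\mathcal V$-continuation-closed.*

*Proof.* Build a trim automaton for
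$$(Ed)^*\cdot\Delta^*d\cdot(Od)^*$$
by joining automata for the three factors, the last one minimal and deterministic. Let $\Sigma$ be its set of transitions, $L$ the set of paths from the initial state, and $h$ the labeling. Then $L$ is nonblocking and has a deterministic automaton on the same states.

Put $Z=pre((Od)^*)$, and call the maximal $d$-free factors that are followed by $d$ *blocks*. A block outside $E$ can only be read by the middle factor. So if $t\in h(L)$ ends in $d$, there are two possibilities. Either $t$ has a block outside $E$, and then $cont(t,h(L))=Z$. Or $t\in(Ed)^*$, and then any block may follow.

Suppose that no $K$ exists, and let $\sim$ be a $\mathcal V$-congruence. Some $o\in O$ is congruent to some $z\in\Delta^*\setminus E$. Otherwise the words of $\Delta^*$ congruent to a word of $O$ would form a suitable $K$. A recurrent $w$ ends in the third automaton, so there is $r\in C_w$ ending in $d$ with $cont(r,C_w)=Z$. If $h(w)r$ has a block outside $E$, take $u=v=r$. Otherwise take $u=rzd$ and $v=rod$. In both cases $cont(u,D_w)=Z=cont(v,C_w)$.

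Suppose that $K$ exists. The property that some block lies outside $K$ is
$$(\{\varepsilon\}\cup\Gamma^*d)(\Delta^*\setminus K)\,d\,\Gamma^\omega .$$
By the two possibilities above, $Y$ satisfies it within fairness. A path that enters the third automaton after a single block from $O$ has no extension with this property. Theorem 5.1 completes the proof. ∎

The next lemma adapts two ideas. Checks are arranged in a cycle, as in Cho and Huynh [1991]. Bookkeeping is stored in tags that first-order formulas cannot read, as in Place and Zeitoun [2018]. Here the tags allow a small automaton to enforce a cycle of exponential length.

**Lemma 7.5.** *For $O$ and $E$ as in Lemma 7.4, it is EXPSPACE-hard to decide that no star-free $K$ satisfies $O\subseteq K\subseteq E$.*

*Proof.* We reduce from exponential corridor tiling, which is EXPSPACE-complete (see van Emde Boas [1997]). An instance consists of a tile set $\Theta$, horizontal and vertical compatibility relations, an initial and a final tile, and $n\ge1$ in unary. It asks for a tiling of width $N=2^n$ and any height that begins with the initial tile and ends with the final one.

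*Construction.* Let $\Delta$ be the disjoint union of $\Theta$ and $\{0,1,a,c\}$. A *cell* is a word $\theta\alpha a^i$ with a tile $\theta$ and an address $\alpha\in\{0,1\}^n$. It is *marked* if $i$ is odd. A *row* is a sequence of horizontally compatible cells with addresses $0,\dots,N-1$. A *grid* is a nonempty sequence of rows that begins with the initial tile and ends with the final tile.

Let $G_j$ be the set of grids in which column $j$ is vertically compatible and exactly the cells of that column are marked. Put
$$W=(G_0c\,G_1c\cdots G_{N-1}c)^*,\qquad E=\Delta^*\setminus W,$$
and let $O$ be the set of words with an odd number of letters $c$. Then $\emptyset\neq O\subseteq E\subsetneq\Delta^*$.

A nonempty word belongs to $W$ exactly when it meets the following requirements, where *segments* are the factors delimited by $c$.

- It belongs to $((\Theta\{0,1\}^na^*)^+c)^+$.
- Each segment begins with the initial tile at address $0$ and ends with the final tile at address $N-1$.
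- Adjacent cells of a segment have addresses $i$ and $i+1\bmod N$, and are horizontally compatible unless $i=N-1$.
- Each row has exactly one marked cell.
- The first marked cell of the word has address $0$, and the last has address $N-1$.
- Successive marked cells in the same segment have equal addresses and are vertically compatible. In different segments, they have addresses $j$ and $j+1\bmod N$.

A nondeterministic automaton of polynomial size detects a violation by guessing the offending cells and, for an address comparison, one bit position. For increments it uses that a bit changes exactly when all lower bits are $1$. So an automaton for $E$ can be built in polynomial time.

*If a tiling exists, no $K$ exists.* Let $\sim$ be aperiodic, and choose an even $k>0$ with $z^k\sim z^{k+1}$ for all $z$. Encode the tiling as $g_j\in G_j$, using $a^{k+1}$ in column $j$ and $a^k$ elsewhere. All the $g_j$ are congruent, so
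$$(g_0c\cdots g_{N-1}c)^k\sim(g_0c)^{Nk}\sim(g_0c)^{Nk+1}.$$
The first word lies outside $E$ and the last lies in $O$. Hence $\sim$ is not the syntactic congruence of a language between $O$ and $E$.

*If no tiling exists, some $K$ exists.* Let $\pi$ erase the letter $a$. Define the *type* of a $c$-free word $g$ as $\{j\mid\pi(g)\in\pi(G_j)\}$. Since there is no tiling, every type is a proper subset of $\mathbb Z_N$. Membership in $\pi(G_j)$ is determined by prefixes, suffixes and factors of bounded length. Star-free languages are closed under inverse morphisms, so the words of any given type form a star-free language.

Let $\Omega$ be the alphabet of proper subsets of $\mathbb Z_N$. Let $V$ consist of the words $\sigma_0\cdots\sigma_{\ell-1}\in\Omega^*$ such that $N$ divides $\ell$ and $(i\bmod N)\in\sigma_i$ for all $i$. We claim that $V$ is contained in a star-free language $V'$ whose words all have even length.

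Given the claim, consider the words $g_0c\cdots g_{\ell-1}c$ whose sequence of segment types lies in $V'$. They form a first-order definable language: relativize a sentence for $V'$ to the positions of $c$, and replace each letter test by a test on the type of the preceding segment. This language contains $W$ and is disjoint from $O$. Its complement is the required $K$.

To prove the claim, consider the monoid of pairs $(B,s)$ with $B\subseteq\mathbb Z_N$ and $s\in\mathbb Z_N$, under
$$(B,s)(B',s')=(B\cap(B'-s),\ s+s').$$
Put $\varphi(\sigma)=(\sigma,1)$. A word of $V$ has an image $(B,0)$ with $0\in B$. A word of odd length has an image with odd second component.

Call a set $U$ of pairs *good* if it has a *witness* $(H,r,A)$. Here $H$ is a subgroup of $\mathbb Z_N$, $r\in\mathbb Z_N$, and $A$ is a proper subset of $\mathbb Z_N$ with $A+H=A$, such that
$$B\subseteq A\quad\text{and}\quad s\in r+H\qquad\text{for all }(B,s)\in U .$$
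Each $\{\varphi(\sigma)\}$ is good, with $H=\{0\}$.

Let $U_1$ and $U_2$ have witnesses $(H_1,r_1,A_1)$ and $(H_2,r_2,A_2)$. Since $N$ is a power of two, the subgroups of $\mathbb Z_N$ form a chain. If $H_2\subseteq H_1$, then $(H_1,r_1+r_2,A_1)$ is a witness for $U_1U_2$. If $H_1\subseteq H_2$, then $(H_2,r_1+r_2,A_2-r_1)$ is one.

Let $U$ have the witness $(H,r,A)$. Every element of $U^\sharp$ is a product of at least $N$ elements of $U$. Its first component is therefore contained in
$$A'=\bigcap_{i<N}(A-ir).$$
This is a proper subset of $\mathbb Z_N$, invariant under $H'=H+\langle r\rangle$. So $(H',0,A')$ is a witness for $U^\sharp$.

Thus every member of the family $\mathcal H$ of $\varphi$ is good, except for the singleton of the identity. A good set cannot contain both the image of a word of $V$ and the image of a word of odd length. If it did, $H$ would contain an odd residue, so $H=\mathbb Z_N$, and $0\in A$ would force $A=\mathbb Z_N$. Take the congruence of Theorem 7.2(b), and let $V'$ be the union of the classes that meet $V$. This proves the claim. ∎

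*Proof of Theorem 7.1.* Let $Q$ be the state set of the automaton for $L$, assumed trim, with initial state $q_0$. For $J\subseteq Q$, let $T(J)$ be the image under $h$ of the language read from $J$. For $a\in\Gamma$, let $J\cdot a$ be the set of states reached from $J$ by words with image $a$. This defines a deterministic *subset automaton*, in which $T(J\cdot u)=cont(u,T(J))$. If $w$ leads to $p$, then
$$C_w=T(\{p\}),\qquad D_w=T(I)\quad\text{for } I=\{q_0\}\cdot h(w).$$
The pairs $(p,I)$ that arise in this way can be recognized in polynomial space.

*Part 1.* Let $\mu$ give the transition matrices of the subset automaton. For each pair $(p,I)$, let $\Phi$ consist of the matrices $R$ for which there are $I',J'$ with
$$R(I,I')=R(\{p\},J')=1,\qquad\emptyset\neq T(I')\subseteq T(J').$$
Then $\mu[K]\in\Phi$ says that $K$ contains words $u\in D_w$ and $v$ satisfying (2). By Lemma 7.3, it remains to enumerate the matrices and test them for membership in $\mathcal R\cap\Phi$. They have dimension $2^{|Q|}$, so exponential space suffices. For fair correctness, minimize the automaton for $L$, let $p$ range over its bottom components, and require $T(I')=T(J')$. Both lower bounds follow from Lemmas 4.4, 7.4 and 7.5, with Theorems 5.1 and 6.1.

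*Upper bound in part 2.* For each pair $(p,I)$, guess $u$ letter by letter and test $\emptyset\ne T(I\cdot u)=T(\{p\}\cdot u)$. This takes polynomial space.

*Upper bound in part 3.* Let $\mu$ give the transition matrices of the disjoint union of two automata: the given one for $h(L)$, and the nondeterministic one on $Q$ with successor sets $\{p\}\cdot a$. Suppose that $w$ leads to $p$ and $h(w)$ leads to $q$. Let $\Phi$ say that $R(q,q')=1$ for some $q'$ whose language is nonempty and contained in $T(\{p'\mid R(p,p')=1\})$. This expresses (3), so Lemmas 5.3 and 7.3 apply. The matrices now have polynomial dimension.

*Lower bounds in parts 2 and 3.* We reduce from universality of a nonempty language $K\subseteq\Delta^*$ given by a nondeterministic automaton. Put $\Gamma=\Delta\cup\{d\}$. Take a trim automaton that chooses silently between a branch for $(Kd)^*$ and a branch for $\Gamma^*$. Let $L$ be its set of paths and $h$ the labeling, so that $h(L)=\Gamma^*$.

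If $K=\Delta^*$, every $w$ has an extension $wr$ with $C_{wr}=\Gamma^*$, and $h(r)$ witnesses weak continuation-closure. If $z\in\Delta^*\setminus K$, the abstraction satisfies the PLTL property $\Gamma^*dzd\,\Gamma^\omega$ within fairness, but no computation of the first branch has it. So PLTL is not preserved, and $h$ is not weakly continuation-closed. ∎

## 8. Removing the Restrictions

We first allow $L$ to block. As in the proof of Theorem 9.5 of Ultes-Nitsche and Wolper, add an observable letter $\#$ with $h(\#)=\#$, and put
$$L'=L\cup\{w\in L\mid C_w=\{\varepsilon\}\}\,\#^* .$$
This system is nonblocking, so all our results apply to it. Their abstract system is obtained by padding the maximal words of $h(L)$ with $\#$, and it is contained in $h(L')$. If some word $t$ lies in the difference, the property "the computation does not begin with $t$" is not preserved. Preservation in their setting therefore holds exactly when the two languages are equal and $h$ is SF-continuation-closed on $L'$.

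Regularity cannot simply be dropped. Let $L$ consist of the prefixes of $\{\tau^ia^jb\mid j\le i\}^*$, and hide $\tau$. Then $h(L)=\{a,b\}^*$, and $u=b$ witnesses weak continuation-closure at every $w$. Yet $\Diamond\Box a$ holds within fairness of the abstraction and of no concrete computation. The remedy is to state (3) for ultimately periodic continuations.

**Theorem 8.1.** *Let $X\subseteq\Sigma^\omega$ be any set of words with infinite images under $h$. Let $Y$ be ω-regular, with $h(X)\subseteq Y\subseteq\lim h(pre(X))$. Let $\mathcal P$ be a logic based on $\mathcal V$. The following are equivalent.*

1. *For all $P\in\mathcal P$, $Y\models_{RL}P$ if and only if $X\models_{RL}h^{-1}(P)$.*
2. *For every $w\in pre(X)$ and every $\mathcal V$-congruence $\sim$, there is $u$ with $h(w)u\in pre(Y)$ such that each ultimately periodic word of $cont(h(w)u,Y)$ belongs to*
$$\bigcup_{v\sim u}cont\bigl(v,\,h(cont(w,X))\bigr).$$

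*Proof.* The implication from $X$ to $Y$ in statement 1 always holds, by the last paragraph of the proof of Lemma 5.2.

Assume statement 2, and let $Y\models_{RL}P$. Fix $w\in pre(X)$, put $t=h(w)$, and take $u$ for the congruence that (L1) provides for $P$. The set $cont(tu,Y\cap P)$ is nonempty and ω-regular, so it contains an ultimately periodic word $y$. There are then $v\sim u$ and $x\in cont(w,X)$ with $h(x)=vy$. Hence $h(wx)=tvy\in P$.

Now let statement 2 fail for $w$ and $\sim$, and put $D=cont(h(w),Y)$. For each $u\in pre(D)$ there is an ultimately periodic $y_u\in cont(u,D)$ such that $[u]y_u$ is disjoint from $h(cont(w,X))$. Since $D$ has finitely many quotients, we may choose finitely many words $y_u$ in all.

The singleton of an ultimately periodic word is a PLTL property. Hence $P'=\bigcup_u[u]y_u$ belongs to $\mathcal P$. By construction $D\models_{RL}P'$, so $Y\models_{RL}h(w)\triangleright P'$. No extension of $w$ in $X$ has its image in this property. ∎

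Theorem 8.1 covers infinite-state systems, as well as systems whose behavior is not limit closed because it already includes fairness constraints. No algorithm exists at this level of generality. For a nonempty context-free $K\subseteq\Delta^*$ and hidden letters $\tau,\tau'$, consider the context-free system $pre(\tau(Kd)^*\cup\tau'\Gamma^*)$, whose abstraction is $\Gamma^*$. By the last argument of Section 7, PLTL is preserved exactly when $K=\Delta^*$, which is undecidable.

## 9. Conclusion

For finite-state systems, three conditions of strictly decreasing strength answer the preservation questions considered here.

| Exact condition | What is preserved | Complexity |
|---|---|---|
| weak continuation-closure | ω-regular properties, in either sense | PSPACE-complete |
| tight SF-continuation-closure | fair correctness for PLTL | EXPSPACE-complete |
| SF-continuation-closure | PLTL within fairness | EXPSPACE-complete |

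The last row is the weakest hypothesis under which the preservation theorem of Ultes-Nitsche and Wolper holds. Once a deterministic automaton for the abstraction has been built, it can be tested in polynomial space, like the original hypothesis. The three conditions coincide when the abstraction is star-free.

Our necessity proofs use closure under concatenation, so they do not cover fragments such as PLTL without the next operator. We have also not treated fair correctness for infinite-state systems, or abstract behaviors that are not ω-regular.

## References

Cho, S. and Huynh, D. T. 1991. Finite-automaton aperiodicity is PSPACE-complete. *Theoretical Computer Science 88*, 99–116.

Diekert, V. and Gastin, P. 2008. First-order definable languages. In *Logic and Automata: History and Perspectives*. Amsterdam University Press, 261–306.

Henckell, K. 1988. Pointlike sets: the finest aperiodic cover of a finite semigroup. *Journal of Pure and Applied Algebra 55*, 85–126.

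Henzinger, T. A. 1992. Sooner is safer than later. *Information Processing Letters 43*, 135–141.

Jecker, I. 2021. A Ramsey theorem for finite monoids. In *STACS 2021*. arXiv:2101.05895.

Kirsten, D. 2005. Distance desert automata and the star height problem. *RAIRO Theoretical Informatics and Applications 39*, 455–509.

Lind, D. and Marcus, B. 1995. *An Introduction to Symbolic Dynamics and Coding*. Cambridge University Press.

Nicola, T. and Ultes-Nitsche, U. 2008. Weakly continuation closed homomorphisms on automata. SciTePress.

Nitsche, U. 1998. *Verification of Co-Operating Systems and Behaviour Abstraction*. GMD Research Series, vol. 7.

Nitsche, U. and Ochsenschläger, P. 1996. Approximately satisfied properties of systems and simple language homomorphisms. *Information Processing Letters 60*, 201–206.

Ochsenschläger, P. 1992. Verifikation kooperierender Systeme mittels schlichter Homomorphismen. Arbeitspapiere der GMD 688.

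Place, T. and Zeitoun, M. 2016. Separating regular languages with first-order logic. *Logical Methods in Computer Science 12*, 1:5.

Place, T. and Zeitoun, M. 2018. The complexity of separation for levels in concatenation hierarchies. In *FSTTCS 2018*. arXiv:1810.09287.

Ultes-Nitsche, U. and Wolper, P. 2001. Checking properties within fairness and behavior abstractions. arXiv:cs/0101017.

van Emde Boas, P. 1997. The convenience of tilings. In *Complexity, Logic, and Recursion Theory*. Marcel Dekker, 331–363.

van Gool, S. J. and Steinberg, B. 2019. Merge decompositions, two-sided Krohn–Rhodes, and aperiodic pointlikes. *Canadian Mathematical Bulletin 62*. arXiv:1708.08118.

Varacca, D. and Völzer, H. 2006. Temporal logics and model checking for fairly correct systems. In *LICS 2006*, 389–398.
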